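# Clusterwise Panel Regression with Too Many Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonhomme and Manresa (2015) conjectured that their grouped fixed effects estimator of common slopes keeps its limit distribution when the number of clusters is over-specified. We prove the conjecture in broad classes of panels and find where it breaks down. In static panels it holds with essentially no restriction on $N/T$, for general regressors under normal errors and for weakly dependent regressors under non-normal, serially correlated errors. In dynamic panels with normal errors it holds if and only if $N/T^2\to0$. Up to an arbitrarily small power of $T$, the same range is valid for symmetric non-normal errors. Beyond this threshold a single surplus cluster changes the limit law, which we compute. In an autoregression it multiplies the variance by as much as $1+4N/(\pi^2T^2)$ while $N=o(T^3)$. Once $N/T^3\to\infty$, it produces up to $2/\pi$ times the Nickell bias.

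## 1 Introduction

Inference after clustering a panel is usually justified by showing that the estimated clusters equal the true ones with high probability. This requires the right number of clusters, which is rarely known. Fitting too few clusters causes omitted variable bias, so a natural precaution is to fit too many. We ask what this precaution costs.

For cluster-specific parameters the cost appears to be large. Cytrynbaum (2020) obtains rates close to $\sqrt T$ under over-specification, against $\sqrt{NT}$ under correct specification. Often, however, the clusters are only controls, and the object of interest is a common slope. For that case Bonhomme and Manresa (2015, Supplement S.3), henceforth BM, conjectured that surplus clusters act like irrelevant regressors and leave the limit distribution unchanged.

The difficulty is that surplus clusters are fitted to noise. They lower the sum of squared residuals by an amount of order $N+T$, through a maximization over exponentially many partitions. The limit law of the slope depends on how this maximum varies with the slope, to an accuracy of $o(1)$. We obtain that accuracy without locating the maximizer. The maximum is a convex function of the residuals and has many symmetries, and these two properties suffice.

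Theorem 3.4 proves the conjecture in three designs. Theorem 4.1 shows that, with predetermined regressors and normal errors, its exact range of validity is $N=o(T^2)$. Theorems 4.2 and 4.3 describe the estimator outside that range.

### 1.1 Motivating Example - Panel Autoregression

Let unit $i$ belong to one of $k^0$ well-separated clusters $g_i$, and let

$$y_{it}=\rho\,y_{i,t-1}+\alpha^0_{g_it}+v_{it},\qquad |\rho|<1. \tag{1.1}$$

The errors are i.i.d. $\mathcal N(0,\sigma^2)$. The initial values are independent $\mathcal N(\mu_{g_i},\sigma_0^2)$ variables, independent of the errors, with $\sigma_0\ge0$. With $k^0$ clusters, $\sqrt{NT}(\hat\rho-\rho)$ is asymptotically $\mathcal N(0,1-\rho^2)$ even if $N$ grows like an arbitrary power of $T$. This absence of incidental parameter bias is a main attraction of clustering.

Now fit $k^0+1$ clusters. Let $s$ be the limiting share of the largest true cluster, and put $q=2s/\pi$. For $\rho>0$ our results give the following.

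| Regime | Behavior of $\hat\rho$ |
|---|---|
| $N/T^2\to\kappa\in[0,\infty)$ | $\sqrt{NT}(\hat\rho-\rho)\Rightarrow\mathcal N\big(0,(1-\rho^2)(1+q^2\kappa)\big)$ |
| $N/T^2\to\infty$, $N/T^3\to0$ | $T^{3/2}(\hat\rho-\rho)\Rightarrow\mathcal N\big(0,(1-\rho^2)q^2\big)$ |
| $N/T^3\to\infty$ | $T(\hat\rho-\rho)\to_p-q(1+\rho)$ |

When $s=1$, the conventional 95% interval has limiting coverage of about 90% at $\kappa=1$ and 74% at $\kappa=5$. For comparison with the last row, fitting $N$ individual effects gives a bias of about $-(1+\rho)/T$ (Nickell, 1981). One unnecessary cluster can reproduce 64% of it.

### 1.2 Related Literature and Outline

The closest earlier result is that of Moon and Weidner (2015), which motivated BM's conjecture. They show that surplus *factors* do not affect interactive fixed effects least squares when the errors are i.i.d. normal and $N/T$ has a finite positive limit. We borrow their decomposition of regressors into exogenous and predetermined parts. Their proof uses eigenvalue perturbation, which does not apply to a maximum over partitions. The thresholds found here also lie outside their asymptotic regime.

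For over-specified clustering, BM give consistency arguments and a fixed-$T$ example. Liu, Shang, Zhang and Zhou (2020) and Cytrynbaum (2020) give consistency and rates. Nishi (2025) studies information criteria. Chetverikov and Manresa (2022) and Mugnier (2022) construct other estimators that recover the true partition. Beyhum and Mugnier (2024) use orthogonal moments after discretization, and Akgun and Okui (2025) condition on the selected partition. We know of no earlier large-$N,T$ limit law for BM's estimator with surplus clusters. Sources of proof techniques are credited where they are used.

Section 2 gives the model and estimator. Section 3 contains the positive results and Section 4 the breakdown. Proofs are in Appendix A, and supporting lemmas are in Appendix B.

## 2 Model and Estimation

### 2.1 Model

We observe $y_{it}\in\mathbb R$ and $x_{it}\in\mathbb R^p$ for $i\le N$ and $t\le T$, with

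$$y_{it}=x_{it}'\theta^0+\alpha^0_{g_it}+v_{it}. \tag{2.1}$$

The paths $\alpha^0_g\in\mathbb R^T$ and the labels $g_i\in\{1,\dots,k^0\}$ are nonrandom. The labels define a partition $\gamma^0$ of the units.

For matrices $X_1,\dots,X_p$ and $b\in\mathbb R^p$, write $X(b)=\sum_jb_jX_j$. In $N\times T$ matrices, (2.1) reads $Y=X(\theta^0)+F^0+V$. We assume

$$X_j=W_j+VL_j'. \tag{2.2}$$

Here $(W_j)_j$ is independent of $V$, and $L_j$ is a nonrandom, strictly lower triangular $T\times T$ matrix with bounded operator norm. The panel is *static* if every $L_j=0$. Model (1.1) has $L_{ts}=\rho^{t-1-s}$ for $s<t$.

**Relationship with Blocked Clusterwise Regression.** In the terminology of Cytrynbaum (2020), model (2.1) has two blocks. The block $x_{it}$ has a single type. The block of time dummies has $k^0$ types and growing dimension. We ask whether over-specifying the second block contaminates the first.

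**Notation.** We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean or Frobenius inner product and norm, and $\|\cdot\|_{op}$ for the operator norm. For a random variable, $\|\xi\|_\nu=(\mathbb E|\xi|^\nu)^{1/\nu}$. Positive constants $c,C$ do not depend on $N,T$ and may change between uses. We put $m=\min(N,T)$, so that $(N+T)/(NT)\le2/m$. Limits are taken as $N,T\to\infty$, and "w.h.p." means with probability tending to one.

### 2.2 Estimator

Let $\Gamma$ be the set of partitions of the units into at most $k$ cells. Let $P_\gamma$ be the $N\times N$ projection that averages within the cells of $\gamma$, and let $M_\gamma=I-P_\gamma$. Write $P_0,M_0$ when $\gamma=\gamma^0$. The grouped fixed effects estimator is any solution of

$$(\hat\theta,\hat\gamma)\in\arg\min_{\theta\in\mathbb R^p,\ \gamma\in\Gamma}\|M_\gamma(Y-X(\theta))\|^2. \tag{2.3}$$

The oracle estimator $\tilde\theta$ fixes $\gamma=\gamma^0$. It satisfies $\sqrt{NT}(\tilde\theta-\theta^0)=J^{-1}S$, where

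$$J_{jl}=\frac{\langle M_0X_j,X_l\rangle}{NT},\qquad S_j=\frac{\langle M_0X_j,V\rangle}{\sqrt{NT}}.$$

## 3 Asymptotic Properties

### 3.1 Consistency

Let $\gamma\wedge\gamma^0$ denote the common refinement of two partitions, and let $v_i$ be row $i$ of $V$.

**Assumption 3.1.**

(a) The integers $p$ and $k\ge k^0$ are fixed, each true cluster has at least $cN$ units, and $\log(NT)=o(\sqrt m)$.

(b) $\|\alpha_g^0\|^2\le CT$, and $\|\alpha^0_g-\alpha^0_{g'}\|^2\ge cT$ for $g\ne g'$.

(c) W.h.p., $\|M_{\gamma\wedge\gamma^0}X(b)\|^2\ge cNT\|b\|^2$ for all $b\in\mathbb R^p$ and $\gamma\in\Gamma$.

(d) W.h.p., every row of $V,X_1,\dots,X_p$ has squared norm at most $CT$.

(e) $\max_{i\ne i'}|\langle v_i,v_{i'}\rangle|+\max_{i,g}|\langle v_i,\alpha^0_g\rangle|=o_p(T)$, $\ \mathbb E\|V\|_{op}^4\le C(N+T)^2$, and $S=O_p(1)$.

Part (a) lets $N$ grow like any positive power of $T$. Part (b) is cluster separation. Part (c) is BM's non-collinearity condition, imposed at the fitted $k$. Parts (d) and (e) limit tails and dependence.

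**Theorem 3.2.** *Under Assumption 3.1, $\hat\theta-\theta^0=O_p(m^{-1/2})$, and w.h.p. every cell of $\hat\gamma$ lies inside one true cluster.*

Thus surplus clusters split the true ones but do not mix them. See Appendix A.1 for the proof.

### 3.2 Asymptotic Equivalence

Call the exogenous regressors *weakly dependent* if $W_j=\bar W_j+U_j$, where $M_0\bar W_j=0$, $(U_j)_j$ is independent of $V$, and

$$\mathbb E\exp\langle D,U_j\rangle\le\exp(C\|D\|^2)\quad\text{for every }N\times T\text{ matrix }D.$$

The cluster-by-period component $\bar W_j$ may be related to $\alpha^0$ in any way.

**Assumption 3.3.** One of the following designs holds.

(A) *Static panel, dependent errors.* Every $L_j=0$, and the $W_j$ are weakly dependent. The matrix $V$ has a positive, continuously differentiable density $f$ with $\mathbb E\|\nabla\log f(V)\|^2\le CNT$.

(B) *Dynamic panel, non-normal errors.* The $W_j$ are weakly dependent. The $v_{it}$ are i.i.d. with all moments finite and a fixed density $e^{-\phi}$, where $\phi$ is even and has a bounded continuous second derivative.

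(C) *Normal errors, general regressors.* The $v_{it}$ are i.i.d. $\mathcal N(0,\sigma^2)$. The $W_j$ are nonrandom, with rows of squared norm at most $CT$.

Design (A) asks only for bounded Fisher information per observation. It allows skewness, serial correlation, and variances that change with $i$ and $t$. Design (C) allows factor structures and time-invariant regressors, subject to Assumption 3.1(c). It covers random $W_j$ by conditioning.

**Theorem 3.4.** *Let Assumption 3.1 hold. Then*

$$\sqrt{NT}(\hat\theta-\tilde\theta)\to_p0$$

*in each of the following cases:*

1. *design (A);*
2. *design (B), if $T^\epsilon\le N\le T^{2-\epsilon}$ for some $\epsilon>0$;*
3. *design (C), if the panel is static or $N/T^2\to0$.*

The proof is in Appendix A.3.

### 3.3 Inference

Let $\hat J$ be $J$ with $M_{\hat\gamma}$ in place of $M_0$. Let $\hat\sigma^2$ be the minimum in (2.3) divided by $NT$.

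**Corollary 3.5.** *In the cases of Theorem 3.4, suppose $J\to_pJ_0$ and $S\Rightarrow\mathcal N(0,\Omega)$. Then*

$$\sqrt{NT}(\hat\theta-\theta^0)\Rightarrow\mathcal N(0,J_0^{-1}\Omega J_0^{-1}).$$

*Moreover, $\hat J\to_pJ_0$ and $\hat\sigma^2-\|V\|^2/(NT)\to_p0$.*

In particular, with i.i.d. errors and $\Omega=\sigma^2J_0$, the conventional standard errors from the over-specified fit are valid.

### 3.4 Model Selection

**Corollary 3.6.** *Suppose the hypotheses of Theorem 3.4 hold with $k=k_{\max}$. Let $\hat k$ be any data-dependent choice with $k^0\le\hat k\le k_{\max}$ w.h.p. Then the estimator with $\hat k$ clusters equals $\tilde\theta+o_p((NT)^{-1/2})$.*

A selection rule therefore need not be consistent in these cases. It is enough that it does not choose too few clusters.

## 4 Overspecification in Short Dynamic Panels

**Assumption 4.0.** Assumption 3.1 and design (C) hold, and $k>k^0$. Moreover, $J\to_pJ_0$ and $\sigma^2\langle L_j,L_l\rangle/T\to\Lambda_{jl}$, with $\Lambda\ne0$.

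The matrix $\Lambda$ is the part of $J_0$ that comes from past errors. Model (1.1) has $J_0=\Lambda=\sigma^2/(1-\rho^2)$.

**Theorem 4.1.** *Under Assumption 4.0, $\sqrt{NT}(\hat\theta-\tilde\theta)\to_p0$ if and only if $N/T^2\to0$. If $N/T^2\to\infty$, then $\sqrt{NT}\|\hat\theta-\theta^0\|\to_p\infty$.*

In the next two theorems $k=k^0+1$, the share of the largest true cluster converges to $s$, and $q=2s/\pi$.

**Theorem 4.2.** *Let Assumption 4.0 hold. If $N/T^2\to\kappa\in[0,\infty)$, then*

$$\sqrt{NT}(\hat\theta-\theta^0)\Rightarrow\mathcal N\big(0,\ \sigma^2J_0^{-1}(J_0+\kappa q^2\Lambda)J_0^{-1}\big).$$

*If $N/T^2\to\infty$ and $N/T^3\to0$, then*

$$T^{3/2}(\hat\theta-\theta^0)\Rightarrow\mathcal N\big(0,\ \sigma^2q^2J_0^{-1}\Lambda J_0^{-1}\big).$$

*In both cases $\hat\sigma^2\hat J^{-1}\to_p\sigma^2J_0^{-1}$, so conventional standard errors miss the extra variance.*

**Theorem 4.3.** *In model (1.1), let Assumption 3.1(a),(b) hold and let $N/T^3\to\infty$. Then*

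$$T(\hat\rho-\rho)\to_p\begin{cases}-q(1+\rho)&\text{if }\rho>0,\\ \phantom{-}q(1-\rho)&\text{if }\rho<0.\end{cases}$$

The proofs are in Appendices A.4 and A.5.

**Remark 4.4.** The mechanism can be described informally. The surplus cluster splits the largest true cluster along a unit vector $u\in\mathbb R^T$. This removes a fraction $2/\pi$ of the error variance in that direction, and moves the slope by an amount of order $u'Lu/T$.

When $N\ll T^3$, sampling noise picks $u$, which is nearly uniform on the sphere. Then $u'Lu$ is centered and of order $T^{-1/2}$. The resulting error $T^{-3/2}$ equals $(NT)^{-1/2}$ at $N=T^2$. When $N\gg T^3$, least squares does better by distorting $\rho$ so that the residuals become autocorrelated, and then splitting along their leading direction.

## 5 Conclusion

In the designs studied here, surplus clusters are asymptotically harmless for common slopes in static panels, and in dynamic panels with $N$ well below $T^2$. In shorter dynamic panels they invalidate conventional inference and eventually restore the incidental parameter bias.

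Our results concern the global minimizer of (2.3) and well-separated clusters. They do not cover errors whose variance depends on the idiosyncratic part of the regressors. When $N\asymp T^3$ we show that $\sqrt{NT}$-consistency fails, but we do not identify the limit.

## Appendix A. Proofs

### A.1 Proof of Theorem 3.2

*Rate.* Let $\hat\delta=\hat\theta-\theta^0$, $\hat F=P_{\hat\gamma}(Y-X(\hat\theta))$ and $D=X(\hat\delta)+\hat F-F^0$. The residual matrix is $V-D$. The truth is feasible, so $\|V-D\|\le\|V\|$, that is, $\|D\|^2\le2\langle V,D\rangle$.

Put $P=P_{\hat\gamma\wedge\gamma^0}$. Since $(I-P)D=(I-P)X(\hat\delta)$, Assumption 3.1(c),(d) gives $\sqrt{NT}\|\hat\delta\|+\|X(\hat\delta)\|\le C\|D\|$ w.h.p. Also $\|PV\|\le\sqrt{kk^0}\|V\|_{op}$. Therefore

$$\langle V,D\rangle=\langle PV,D\rangle+\sqrt{NT}\,\hat\delta'S-\langle(P-P_0)V,X(\hat\delta)\rangle=O_p(\sqrt{N+T})\,\|D\|.$$

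Hence $\|D\|=O_p(\sqrt{N+T})$. It follows that $\hat\delta=O_p(m^{-1/2})$, that $\|\hat F-F^0\|^2=o_p(NT)$, and that $\hat\sigma^2-\|V\|^2/(NT)\to_p0$.

*No mixing.* In this part, inner products on $\mathbb R^T$ are divided by $T$. Row $i$ of $Y-X(\hat\theta)$ is $z_i=\alpha^0_{g_i}+u_i$, where $u_i$ is row $i$ of $V-X(\hat\delta)$. Let $\mu(I)$ be the mean of the $z_i$ over a fitted cell $I$. By the first part and Assumption 3.1, there is a sequence $\eta\to0$ such that w.h.p.:

- $\|u_i\|\le C$, $|\langle u_i,\alpha_g^0\rangle|\le\eta$, and $|\langle u_i,u_j\rangle|\le\eta$ for all $g$ and $i\ne j$;
- each true cluster $g$ has a fitted cell $I_g$ with $\|\mu(I_g)-\alpha_g^0\|\le\eta$.

Let $i$ lie in a cell $I\ne I_{g_i}$ of size $n\ge2$. We use the one-unit move of Hartigan (1975). Removing $i$ from $I$ lowers the objective by $\frac n{n-1}\|z_i-\mu(I)\|^2$. Adding it to $I_{g_i}$ raises the objective by at most $\|z_i-\mu(I_{g_i})\|^2$. Optimality gives

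$$\tfrac n{n-1}\|z_i-\mu(I)\|^2\le\|u_i\|^2+C\eta. \tag{A.1}$$

Suppose that $I$ meets two true clusters. We claim that $\|\mu(I)-\alpha_g^0\|\le C\sqrt\eta$ for some $g$. This is clear if $I$ is one of the $I_g$. Otherwise (A.1) holds for all $i\in I$. Let $\omega$ be the fraction of pairs in $I$ with different true labels. Then

$$\frac n{n-1}\sum_{i\in I}\|z_i-\mu(I)\|^2=\frac1{2(n-1)}\sum_{i\ne j\in I}\|z_i-z_j\|^2\ge\sum_{i\in I}\|u_i\|^2+\frac n2(c\omega-C\eta).$$

Comparison with (A.1) gives $\omega\le C\eta$. So all but a fraction $C\eta$ of $I$ has the same label $g$. A mixed cell has $\omega\ge2/n$, so $1/n\le C\eta$. The mean of the $u_i$ over $I$ then has squared norm at most $C/n+\eta\le C\eta$. This proves the claim.

Now take $i\in I$ with $g_i\ne g$. By separation, $I\ne I_{g_i}$ and $\|z_i-\mu(I)\|^2\ge\|u_i\|^2+c-C\sqrt\eta$. This contradicts (A.1) for small $\eta$. ∎

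### A.2 The Over-fitting Function

Let $\Gamma^*\subset\Gamma$ consist of the partitions that refine $\gamma^0$. For $\gamma\in\Gamma^*$, the matrix $\Pi_\gamma=P_\gamma-P_0$ is a projection of rank at most $r=k-k^0$. Define

$$\Phi(Z)=\max_{\gamma\in\Gamma^*}\|\Pi_\gamma Z\|^2.$$

Then $\sqrt\Phi$ is a seminorm, $\Phi(Z)=\Phi(M_0Z)$, and $\Phi(Z)\le\min(\|Z\|^2,k\|Z\|_{op}^2)$.

Distinct partitions give distinct quadratic forms, so the maximizer $\gamma(Z)$ is unique outside a Lebesgue null set. Put

$$G(Z)=\Pi_{\gamma(Z)}Z,\qquad K(Z)=G(Z)'G(Z).$$

Then $\nabla\Phi=2G$ almost everywhere, and $\operatorname{tr}K=\Phi$. If $O$ is orthogonal and $R$ permutes rows within true clusters, then

$$G(RZO)=R\,G(Z)\,O. \tag{A.2}$$

Write $\Delta[D]=\Phi(V+D)-\Phi(V)$. By convexity,

$$2\langle G(V),D\rangle\le\Delta[D]\le2\langle G(V+D),D\rangle. \tag{A.3}$$

The lower bound implies

$$\mathbb E|\Delta[D]|\le\mathbb E\Delta[D]+4\,\mathbb E|\langle G(V),D\rangle|. \tag{A.4}$$

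For $h\in\mathbb R^p$, let $Z_h=V-X(h)/\sqrt{NT}$ and $\Delta(h)=\Phi(Z_h)-\Phi(V)$. For $\gamma\in\Gamma^*$ we have $M_\gamma F^0=0$ and $\|M_\gamma Z\|^2=\|M_0Z\|^2-\|\Pi_\gamma Z\|^2$. So by Theorem 3.2, $\hat h=\sqrt{NT}(\hat\theta-\theta^0)$ w.h.p. minimizes

$$Q(h)=h'Jh-2h'S-\Delta(h). \tag{A.5}$$

Define $\Delta_W$ and $\Delta_L$ like $\Delta$, with $X_j$ replaced by $W_j$ and $VL_j'$ respectively. Convexity separates the two parts of the regressors. For $0<\lambda<1$,

$$\Delta(h)\le(1-\lambda)\Delta_W\big(h/(1-\lambda)\big)+\lambda\Delta_L(h/\lambda). \tag{A.6}$$

**Lemma A.1.** *Let Assumption 3.1 hold, and let $\tau\ge1$ and $\varepsilon=o(1/\log(NT))$ be deterministic sequences. Suppose there are constants $c_0,c_*>0$ and events $\mathcal E$ with $\mathbb P(\mathcal E)\to1$ such that, for all nonrandom $h$ with $\|h\|\le c_0\sqrt{NT}$,*

$$\mathbb E\big[1_{\mathcal E}\,(\Delta(h)-h'Jh+c_*\|h\|^2)_+\big]\le C\tau\|h\|+\varepsilon\|h\|^2. \tag{A.7}$$

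*Suppose also that some random vector $\zeta=O_p(\tau)$ satisfies*

$$\Delta(\tau u)+2\tau u'\zeta=o_p(\tau^2)\quad\text{for each fixed }u\in\mathbb R^p. \tag{A.8}$$

*Then $\hat h=J^{-1}(S-\zeta)+o_p(\tau)$ and $\hat J-J\to_p0$.*

*Proof.* We may assume that $cI\preceq J\preceq CI$ on $\mathcal E$. Let $\mathcal R(h)$ be the positive part in (A.7).

For $b=2^l\tau$, cover the shell $b\le\|h\|\le2b$ by cubes of side $\nu b$, where $\nu$ is a small constant. The number of cubes depends only on $\nu$ and $p$. Write a point of the shell as a convex combination $h=\sum_w\lambda_ww$ of the vertices of its cube. Then

$$\Delta(h)\le\sum_w\lambda_w\Delta(w),\qquad\sum_w\lambda_ww'Jw\le h'Jh+C\nu^2b^2,\qquad\sum_w\lambda_w\|w\|^2\ge b^2.$$

For small $\nu$ these give, throughout the shell,

$$Q(h)\ge c_*b^2/2-4b\|S\|-\max_w\mathcal R(w).$$

By (A.7) and Markov's inequality, the probability that $\mathcal E$ holds and the maximum exceeds $c_*b^2/4$ is at most $C(2^{-l}+\varepsilon)$. Since $\hat h=o_p(\sqrt{NT})$, only shells with $3b\le c_0\sqrt{NT}$ matter, and there are $O(\log(NT))$ of them. Sum over $l\ge l_0$ and let $l_0$ be large. As $Q(\hat h)\le Q(0)=0$, we obtain $\hat h=O_p(\tau)$.

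The left side of (A.8) is convex in $u$. By the convexity lemma (Pollard, 1991), (A.8) holds uniformly on compact sets. So, uniformly on compact sets,

$$Q(\tau u)/\tau^2=u'Ju-2u'(S-\zeta)/\tau+o_p(1).$$

Both $\hat h/\tau$ and the minimizer of this quadratic are $O_p(1)$. The first claim follows.

W.h.p., $\hat\gamma$ attains $\Phi(Z_{\hat h})$. Using this same partition at $\hat h\pm\tau u$ gives

$$\Delta(\hat h+\tau u)+\Delta(\hat h-\tau u)-2\Delta(\hat h)\ge\frac{2\tau^2\|\Pi_{\hat\gamma}X(u)\|^2}{NT}=2\tau^2u'(J-\hat J)u\ge0.$$

The left side is $o_p(\tau^2)$ by the uniform version of (A.8). ∎

### A.3 Proof of Theorem 3.4 and Its Corollaries

**Designs (A) and (B).** Let $\|h\|\le c_0\sqrt{NT}$ with $c_0$ small. The component $\bar W_j$ does not affect $\Phi$. So Lemma B.1 gives

$$\mathbb E|\Delta_W(h)|\le Cm^{-1/2}(\|h\|+\|h\|^2).$$

In design (A), $\Delta_L=0$. In design (B), $\sqrt N/m\le T^{-\epsilon/2}$. Apply Lemma B.2 with $\ell=C\|h\|/\sqrt{NT}$ and $\nu=4/\epsilon$. Together with (A.4), it gives

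$$\mathbb E|\Delta_L(h)|\le CT^{-\epsilon/4}(\|h\|+\|h\|^2).$$

Now use (A.6) with $\lambda=1/2$, and the inequality $\Delta(h)\ge-\Delta(-h)$. We get $\mathbb E|\Delta(h)|\le\varepsilon(\|h\|+\|h\|^2)$ with $\varepsilon\log(NT)\to0$. Since $J\succeq cI$ w.h.p., Lemma A.1 applies with $\tau=1$ and $\zeta=0$.

**Design (C).** Rescale the data so that $\sigma=1$. Let $\zeta=\zeta^W+\zeta^L(V)$, where

$$\zeta^W_j=\frac{\langle G(V),W_j\rangle}{\sqrt{NT}},\qquad\zeta^L_j(Z)=\frac{\operatorname{tr}(L_jK(Z))}{\sqrt{NT}}.$$

Thus $\zeta_j=\langle G(V),X_j\rangle/\sqrt{NT}$. By Lemmas B.2(i) and B.3(i),

$$\mathbb E\zeta=0,\qquad\zeta^W=o_p(1),\qquad\zeta^L(V)=O_p(\sqrt N/m).$$

By (A.3), $\Delta(h)+2h'\zeta\ge0$. By (A.6) and Lemmas B.3(ii) and B.4, for $\|h\|\le c(NT)^{1/4}$,

$$\mathbb E[\Delta(h)+2h'\zeta]\le C\|h\|^2\big(m^{-1/2}+\sqrt{N/T^3}\big). \tag{A.9}$$

The second term on the right is absent in a static panel.

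**Proposition A.2.** *Let Assumption 3.1 and design (C) hold. In a static panel put $\tau=1$. Otherwise assume $N=o(T^3)$ and put $\tau=1+\sqrt N/T$. Then $\hat h=J^{-1}(S-\zeta)+o_p(\tau)$ and $\hat J-J\to_p0$.*

*Proof.* We have $\zeta=O_p(\tau)$ and $\tau=o((NT)^{1/4})$, so (A.9) gives (A.8). It remains to check (A.7). Define

$$(J_W)_{jl}=\frac{\langle M_0W_j,W_l\rangle}{NT},\qquad(J_L)_{jl}=\frac{\langle L_j,L_l\rangle}T,\qquad d^2(h)=\min_{\gamma\in\Gamma^*}\frac{\|M_\gamma W(h)\|^2}{NT}.$$

Chebyshev's inequality gives $J=J_W+J_L+o_p(1)$. It also gives $\|VL(h)'\|^2/(NT)=h'J_Lh+o_p(1)\|h\|^2$, uniformly in $h$. Since $\|M_\gamma X(h)\|\le\|M_\gamma W(h)\|+\|VL(h)'\|$, Assumption 3.1(c) implies that for large $N,T$,

$$d^2(h)+h'J_Lh\ge c\|h\|^2\quad\text{for all }h.$$

Fix $\eta,\lambda\in(0,1/4]$. Bound the two terms of (A.6) by Lemmas B.3(iii) and B.4. For $\|h\|\le c_0(\lambda)\sqrt{NT}$ this gives

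$$\Delta(h)\le h'J_Wh-\tfrac{\eta^2}3d^2(h)+\big[C(\eta^{5/2}+\lambda)+o(1)\big]\|h\|^2+\mathcal R(h).$$

Here $C$ does not depend on $\eta$ or $\lambda$, the $o(1)$ term is deterministic and uniform in $h$, and

$$\mathcal R(h)\ge0,\qquad\mathbb E\mathcal R(h)\le C_\lambda(\tau\|h\|+m^{-1/2}\|h\|^2).$$

Subtracting $h'Jh$,

$$\Delta(h)-h'Jh\le\big[-c\eta^2/3+C(\eta^{5/2}+\lambda)+o_p(1)\big]\|h\|^2+\mathcal R(h),$$

with an $o_p(1)$ term that does not depend on $h$. Choose $\eta$ small, and then $\lambda$ small. This proves (A.7) with $\varepsilon=Cm^{-1/2}$. ∎

If the panel is static or $N=o(T^2)$, then $\tau=O(1)$ and $\zeta=o_p(1)$. This completes the proof of Theorem 3.4.

Corollary 3.5 follows from the theorem, Lemma A.1 and the first part of Appendix A.1. For Corollary 3.6, the hypotheses at $k_{\max}$ imply those at each of the finitely many $k\in[k^0,k_{\max}]$. ∎

### A.4 Proofs of Theorems 4.1 and 4.2

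Again set $\sigma=1$. The case $N/T^2\to0$ is covered by Theorem 3.4, together with the limit of $S$ in Step 3. Passing to subsequences, assume $N/T^2\to\kappa\in(0,\infty]$.

*Step 1: the law of $\zeta$.* Let $d_1\ge\dots\ge d_r$ be the leading eigenvalues of $K(V)$. They are $O_p(N)$. Splitting one true cluster by the sign of $v_{i1}$ shows that $d_1\ge\Phi(V)/r\ge cN$ w.h.p.

By (A.2), $K(V)$ has the law of $\sum_ld_lu_lu_l'$, where $(u_l)$ is a uniform orthonormal frame independent of $(d_l)$. Construct this frame by Gram–Schmidt from independent $\mathcal N(0,I_T)$ vectors $e_l$. For $l'<l$, the quantities $e_l'u_{l'}$, $e_l'L_ju_{l'}$ and $u_{l'}'L_je_l$ are $O_p(1)$. Therefore

$$\sqrt T\,u_l'L_ju_l=\xi_{lj}+o_p(1),\qquad\xi_{lj}=e_l'L_je_l/\sqrt T.$$

Strict triangularity gives $\operatorname{tr}L_j=\operatorname{tr}(L_jL_{j'})=0$. Hence $\xi_l$ has mean zero and covariance $J_L\to\Lambda$. Since $\|L_j\|_{op}/\sqrt T\to0$, the $\xi_l$ converge to independent $\mathcal N(0,\Lambda)$ vectors. We have shown that

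$$\frac T{\sqrt N}\,\zeta^L(V)\overset d=\sum_{l\le r}\frac{d_l}N\,\xi_l+o_p(1). \tag{A.10}$$

No subsequential limit of (A.10) has an atom at zero. If $r=1$, Lemma B.5 gives $d_1/N\to_pq$, and the limit is $\mathcal N(0,q^2\Lambda)$.

*Step 2: Theorem 4.1.* If $\kappa<\infty$, Proposition A.2 gives $\sqrt{NT}(\hat\theta-\tilde\theta)=-J^{-1}\zeta+o_p(1)$. By Step 1 this does not tend to zero.

Let $\kappa=\infty$ and put $\tau=\sqrt N/T\to\infty$. Since $\Delta(h)\ge-2h'\zeta$, w.h.p.

$$Q(\hat h)\le-(S-\zeta)'J^{-1}(S-\zeta).$$

By Step 1, $-Q(\hat h)/\tau^2$ is bounded away from zero in probability.

On a fixed cube, the convex function $\Delta$ is maximized at a vertex. Because $\sqrt{N/T^3}\le\tau$, (A.9) shows that this maximum is $O_p(\tau)$. So $Q\ge-O_p(\tau)$ on the cube, and w.h.p. $\hat h$ lies outside it. This proves Theorem 4.1.

*Step 3: Theorem 4.2.* The statement on $\hat\sigma^2\hat J^{-1}$ follows from Proposition A.2 and Appendix A.1. The case $\kappa=\infty$ follows from Proposition A.2 and (A.10).

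Each $h'S$ is a centered polynomial of degree two in $V$. Its variance tends to $h'J_0h$, and its quadratic part has operator norm $O((NT)^{-1/2})$. Diagonalizing that part shows that $S\Rightarrow\mathcal N(0,J_0)$.

For $0<\kappa<\infty$, it remains to show that $S$ and $\zeta^L(V)$ are asymptotically independent. We use Le Cam's change of measure.

Fix $h$. On the space $\{Z:M_0Z=Z\}$, the matrix $M_0V$ is standard normal. The map $M_0V\mapsto M_0Z_h$ is affine with unit Jacobian, because $L(h)$ is strictly triangular. Hence, for any bounded function $\psi$ that depends on $Z$ only through $M_0Z$,

$$\mathbb E\psi(V)=\mathbb E[\psi(Z_h)\mathcal L_h],\qquad\mathcal L_h=\exp(h'S-h'Jh/2). \tag{A.11}$$

The variables $\mathcal L_h$ have mean one and converge in law to a positive variable of mean one. They are therefore uniformly integrable. Moreover, by (A.11), a function of $M_0Z$ that is $o_p(1)$ at $Z=V$ is also $o_p(1)$ at $Z=Z_h$.

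Apply this, for fixed $u$, to

$$\Phi\Big(Z-\frac{W(u)+ZL(u)'}{\sqrt{NT}}\Big)-\Phi(Z)+2u'\zeta^L(Z),$$

which is $o_p(1)$ at $Z=V$ by (A.9). At $Z=Z_h$, the first argument of $\Phi$ differs from $Z_{h+u}$ by a matrix of norm $O_p((NT)^{-1/2})$. This changes $\Phi$ by $O_p(m^{-1/2})$. Using (A.9) again,

$$2u'\zeta^L(Z_h)=\Delta(h)-\Delta(h+u)+o_p(1)=2u'\zeta^L(V)+o_p(1).$$

Thus, for bounded Lipschitz $g$, (A.11) gives $\mathbb Eg(\zeta^L(V))=\mathbb E[g(\zeta^L(V))\mathcal L_h]+o(1)$. Every subsequential limit $(S_\infty,\zeta_\infty)$ then satisfies

$$\mathbb E[g(\zeta_\infty)e^{h'S_\infty}]=\mathbb Eg(\zeta_\infty)\,\mathbb Ee^{h'S_\infty}\quad\text{for all }g\text{ and }h.$$

So $S_\infty$ and $\zeta_\infty$ are independent. Proposition A.2 and (A.10) complete the proof. ∎

### A.5 Proof of Theorem 4.3

Set $\sigma=1$. In model (1.1), only the initial values contribute to $M_0W$, so $\|M_0W\|^2=O_p(N)$. Also $\|VL'\|^2/(NT)\to_p1/(1-\rho^2)$ and $\|VL'\|_{op}^2=O_p(N+T)$. These facts give Assumption 3.1(c) and $J\to_p1/(1-\rho^2)$. Parts (d) and (e) follow from normal tail bounds. This verification does not use $N/T^3\to\infty$, so it also covers the first two rows of the table in Section 1.1.

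Both $\Phi(X)$ and $\Phi(V)$ are $O_p(N)$. Hence $\Phi(V-\delta X)-\Phi(V)\le O_p(N)(|\delta|+\delta^2)$, uniformly in $\delta$. From $Q(\hat h)\le0$ we get $\hat\rho-\rho=O_p(1/T)$.

Fix $t\in\mathbb R$ and take $h=t\sqrt{N/T}$, so that $Z_h=V-(t/T)X$. Up to shifts that are constant within true clusters, the rows of $Z_h$ are i.i.d. centered normal with covariance

$$\Sigma_t=I-(t/T)(L+L')+O(T^{-2}),$$

where the error is in operator norm.

The Toeplitz matrix $L+L'$ has symbol $2(\cos\omega-\rho)/(1-2\rho\cos\omega+\rho^2)$, with range $[-2/(1+\rho),\,2/(1-\rho)]$. Its extreme eigenvalues converge to these endpoints (Grenander and Szegő, 1958). Apply Lemma B.5 to $Z_h$ and to $V$:

$$\frac TN\Delta(h)=q_NT\big(\lambda_{\max}(\Sigma_t)-1\big)+O_p\big(\sqrt{T^3/N}\big)\to_p2q\max\Big(\frac t{1+\rho},\frac{-t}{1-\rho}\Big).$$

By convexity, the convergence is uniform on compact sets of $t$. Hence, uniformly on compact sets,

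$$\frac TNQ\big(t\sqrt{N/T}\big)\to_p\frac{t^2}{1-\rho^2}-2q\max\Big(\frac t{1+\rho},\frac{-t}{1-\rho}\Big).$$

On $t\le0$ the limit is minimized at $-q(1+\rho)$, with value $-q^2(1+\rho)/(1-\rho)$. On $t\ge0$ it is minimized at $q(1-\rho)$, with value $-q^2(1-\rho)/(1+\rho)$. For $\rho\ne0$ the global minimizer is unique, and $T(\hat\rho-\rho)$ converges to it. ∎

## Appendix B. Supplementary Lemmas

Assumption 3.1(a) and the bound $\mathbb E\|V\|_{op}^4\le C(N+T)^2$ are in force throughout.

We twice use an identity familiar from the method of exchangeable pairs (Chatterjee, 2007). Let $Z$ have a positive density $f$, and let $\iota$ be an involution that preserves Lebesgue measure. If $\psi(Z)$ is integrable and $\psi\circ\iota=-\psi$, then

$$\mathbb E\psi(Z)=\mathbb E\Big[\psi(Z)\tanh\Big(\tfrac12\log\frac{f(Z)}{f(\iota Z)}\Big)\Big]. \tag{B.1}$$

Indeed, both sides equal $\frac12\int\psi\,(f-f\circ\iota)$.

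### B.1 Non-normal Errors

**Lemma B.1.** *Let $V$ have a density as in design (A), which is also the case in design (B). Let $0\le a\le\sqrt{NT}$. Let $U$ be independent of $V$, with $\mathbb Ee^{\langle D,U\rangle}\le e^{a^2\|D\|^2/(2NT)}$ for all $D$. Then $\mathbb E|\Delta[U]|\le C(a+a^2)/\sqrt m$.*

*Proof.* We use the convex-order form of Talagrand's comparison theorem (van Handel, 2025, Theorem 1.1). It states the following. If a centered random vector $\xi$ satisfies $\mathbb P(|\langle u,\xi\rangle|>x)\le2e^{-x^2/2}$ for all unit vectors $u$ and all $x\ge0$, then $\mathbb E\varphi(\xi)\le\mathbb E\varphi(C\Xi)$ for every convex $\varphi$. Here $\Xi$ is standard normal and $C$ is universal.

Apply this conditionally on $V$. With $Z_t=V+t\Xi$ and $t_1=Ca/\sqrt{NT}$, it gives $\mathbb E\Phi(V+U)\le\mathbb E\Phi(Z_{t_1})$.

The density of $Z_t$ is a convolution, which we may differentiate in either factor. Equating the two results gives the score identity of Stam (1959),

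$$\mathbb E[\Xi\mid Z_t]=-t\,\mathbb E[\nabla\log f(V)\mid Z_t].$$

For $t\le t_1$ we have $\mathbb E\|G(Z_t)\|^2\le C(N+T)$. By Cauchy–Schwarz,

$$\frac d{dt}\mathbb E\Phi(Z_t)=2\,\mathbb E\langle G(Z_t),\Xi\rangle=-2t\,\mathbb E\langle G(Z_t),\nabla\log f(V)\rangle\le Ct\sqrt{(N+T)NT}.$$

Integrating gives $\mathbb E\Delta[U]\le Ca^2/\sqrt m$. By independence, $\mathbb E\langle G(V),U\rangle^2\le a^2\,\mathbb E\Phi(V)/(NT)\le Ca^2/m$. Conclude with (A.4). ∎

**Lemma B.2.** *Let the $v_{it}$ be distributed as in design (B), which includes the normal case. Let $L$ be strictly lower triangular with $\|L\|_{op}\le\ell\le1/2$.*

(i) *The variable $\langle G(V),VL'\rangle=\operatorname{tr}(LK(V))$ has mean zero and standard deviation at most $C\ell(N+T)/\sqrt T$.*

(ii) *For every $\nu\ge2$, $\ \mathbb E\Delta[-VL']\le C_\nu T^{1/\nu}\sqrt N\,(N+T)\,\ell^2$.*

*Proof.* (i) By (A.2), the law of $K(V)$ is invariant under conjugation by signed permutation matrices. So the entries above the diagonal are centered and uncorrelated. They have a common second moment, which is at most $\mathbb E\Phi(V)^2/(T(T-1))$. Now use $\|L\|^2\le T\ell^2$.

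(ii) We always have $\Delta[-VL']\le3\ell\,\Phi(V)$. This proves the claim if $\sqrt N\ell\ge1$, so assume $\sqrt N\ell<1$.

Let $Z=V-VL'$ and $A=(I-L)^{-1}-I$. Then $V=Z+ZA'$, the matrix $A$ is strictly lower triangular, and $\|A\|_{op}\le2\ell$. Put $H=A+A'$ and $\psi_t=(HK(Z))_{tt}$. By (A.3),

$$\Delta[-VL']\le-\sum_t\psi_t.$$

Bounding the diagonal by the nuclear norm gives $\sum_t|\psi_t|\le4\ell\,\Phi(Z)$.

Let $\iota_t$ reverse the sign of column $t$ of $Z$. Since $H$ has zero diagonal, $\psi_t\circ\iota_t=-\psi_t$. The density of $Z$ is $\exp\big(-\sum_{i,s}\phi((Z+ZA')_{is})\big)$. Because $\phi$ is even and $ZA'=VL'$, the log ratio in (B.1) equals

$$\lambda_t=\sum_i\Big[\phi\big(v_{it}-2(Lv_i)_t\big)-\phi(v_{it})+\sum_{s>t}\big\{\phi(v_{is}-2A_{st}z_{it})-\phi(v_{is})\big\}\Big].$$

Expand $\phi$ to first order. The linear term for unit $i$ is

$$-2\phi'(v_{it})(Lv_i)_t-2z_{it}\sum_{s>t}A_{st}\phi'(v_{is}).$$

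It has mean zero, since $\phi'$ is odd and each factor $\phi'(v_{is})$ multiplies a function of earlier errors. By the Marcinkiewicz–Zygmund inequality, its $\nu$-norm is at most $C_\nu\ell$. These terms are independent across $i$, so their sum has $\nu$-norm at most $C_\nu\sqrt N\ell$.

The total remainder is at most $C\sum_i[(Lv_i)_t^2+\ell^2z_{it}^2]$ in absolute value. Its $\nu$-norm is at most $C_\nu N\ell^2\le C_\nu\sqrt N\ell$. Hence $\|\max_t|\lambda_t|\|_2\le C_\nu T^{1/\nu}\sqrt N\ell$. By (B.1),

$$\Big|\mathbb E\sum_t\psi_t\Big|\le\tfrac12\mathbb E\Big[\max_t|\lambda_t|\sum_t|\psi_t|\Big]\le C_\nu T^{1/\nu}\sqrt N\,\ell^2\,\|\Phi(Z)\|_2.$$

Finally, $\|\Phi(Z)\|_2\le C(N+T)$. ∎

### B.2 Normal Errors

In this subsection the $v_{it}$ are i.i.d. $\mathcal N(0,1)$.

**Lemma B.3.** *Let $W$ be nonrandom, with rows of norm at most $a/\sqrt N$. Put $d^2=\min_{\gamma\in\Gamma^*}\|M_\gamma W\|^2$. There are constants $c_1,C>0$ such that:*

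(i) *$\langle G(V),W\rangle$ has mean zero and variance at most $Ca^2/m$;*

(ii) *if $a^4\le c_1NT$, then $\mathbb E\Delta[W]\le Ca^2/\sqrt m$;*

(iii) *for all $a$ and all $\eta\in(0,1/4]$,*

$$\mathbb E\Big(\Delta[W]-\|M_0W\|^2+\tfrac{\eta^2}3d^2-C\eta^{5/2}a^2\Big)_+\le\frac{C(a+a^2)}{\sqrt m}.$$

*Proof.* Replacing $W$ by $M_0W$ at most doubles $a$, so assume $W=M_0W$. Let $O$ be a Haar orthogonal $T\times T$ matrix, and let $R$ be a uniform permutation within true clusters. Take $O$, $R$ and $V$ independent.

Suppose a random matrix $B=M_0B$ has a law invariant under such permutations. Then $\mathbb EBB'$ is block diagonal, and each block is a multiple of the centering matrix of its cluster. Hence

$$\mathbb EBB'\preceq(C/N)\,\mathbb E\|B\|^2\,I. \tag{B.2}$$

Also, $\|\nabla\Phi\|^2=4\Phi$, so the Gaussian Poincaré inequality gives

$$\operatorname{Var}\Phi(V+W)\le C(N+T+a^2). \tag{B.3}$$

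(i) By (A.2), $G(V)$ and $G(V)O$ have the same law. So the mean is zero and the variance is $\mathbb E\|G(V)'W\|^2/T$. Apply (B.2) with $B=G(V)$.

(ii) We use the second moment method from minimax testing (Ingster and Suslina, 2003). By invariance, $\mathbb E\Phi(V+W)=\mathbb E\Phi(V+RWO)$. Let $\mathcal L$ be the likelihood ratio of the law of $V+RWO$ with respect to that of $V$. Then

$$\mathbb E\Delta[W]=\operatorname{Cov}(\Phi(V),\mathcal L),\qquad\mathbb E\mathcal L^2=\mathbb E\exp\operatorname{tr}(W'RWO).$$

For any $T\times T$ matrix $B$ we have $\mathbb Ee^{\operatorname{tr}(BO)}\le e^{C\|B\|^2/T}$. To see this, realize $O$ as the polar factor of a standard normal matrix $\Xi$. Then $\mathbb E[\Xi\mid O]=b_TO$ with $b_T\ge c\sqrt T$, and Jensen's inequality applies. Thus $\mathbb E\mathcal L^2\le\mathbb Ee^{C\chi^2/T}$, where $\chi=\|W'RW\|$.

By (B.2) with $B=RW$, we have $\mathbb E\chi^2\le Ca^4/N$. A transposition changes $\chi$ by at most $Ca^2/N$. The bounded differences inequality for random permutations (Maurey, 1979) therefore gives

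$$\mathbb P(\chi>\mathbb E\chi+x)\le e^{-cNx^2/a^4}.$$

Hence $\mathbb E\exp(cN\chi^2/a^4)\le2$ for a small $c$. If $a^4\le c_1NT$ with $c_1$ small, Jensen's inequality yields $\operatorname{Var}\mathcal L\le Ca^4/(NT)$. Cauchy–Schwarz and (B.3) with $W=0$ prove (ii).

(iii) If $a^4\le c_1NT$, the claim follows from (i), (ii), (A.4) and $d^2\le\|W\|^2$. Otherwise $\sqrt{N+T+a^2}\le Ca^2/\sqrt m$. By (B.3), it then suffices to prove

$$\mathbb E\Delta[W]\le\|W\|^2-\tfrac{\eta^2}3(d^2-C\sqrt\eta\,a^2). \tag{B.4}$$

For $0\le s\le1$, let $Z=V+sW$. Put $\omega_{ij}=1/n$ if units $i$ and $j$ share a cell of $\gamma(Z)$ of size $n$, and $\omega_{ij}=0$ otherwise. Put $w_{ij}=\|w_i-w_j\|$ and $b_{ij}=\langle z_i-z_j,w_i-w_j\rangle$. Then

$$\langle M_{\gamma(Z)}Z,W\rangle=\sum_{i<j}\omega_{ij}b_{ij},\qquad\sum_{i<j}\omega_{ij}w_{ij}^2\ge d^2,\qquad\sum_{i<j}\omega_{ij}^2\le k.$$

Differentiating $\|M_0Z\|^2-\Phi(Z)$ in $s$ and taking expectations gives

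$$\|W\|^2-\mathbb E\Delta[W]=2\int_0^1\mathbb E\sum_{i<j}\omega_{ij}b_{ij}\,ds. \tag{B.5}$$

Swap two rows $i,j$ of $Z$ within a true cluster. This preserves $\omega_{ij}$ and reverses the sign of $b_{ij}$. The log ratio of densities is $sb_{ij}$. By (B.1),

$$\mathbb E\,\omega_{ij}b_{ij}=\mathbb E\,\omega_{ij}b_{ij}\tanh(sb_{ij}/2),$$

and the integrand on the right is nonnegative.

Call a pair *bad* if $|b_{ij}|<\eta(w_{ij}+sw_{ij}^2)$. Every other pair satisfies

$$b_{ij}\tanh(sb_{ij}/2)\ge\tfrac13\min(sb_{ij}^2,|b_{ij}|)\ge\tfrac13\eta^2sw_{ij}^2.$$

We have $b_{ij}\sim\mathcal N(sw_{ij}^2,2w_{ij}^2)$. With $\mu=sw_{ij}$, a pair is therefore bad with probability at most $C\eta(1+\mu)e^{-c\mu^2}\le C\eta$. By Cauchy–Schwarz,

$$\mathbb E\sum_{\text{bad}}\omega_{ij}w_{ij}^2\le\frac{Ca^2}N\sqrt{k\cdot C\eta N^2}\le C\sqrt\eta\,a^2.$$

So the integrand in (B.5) is at least $\frac13\eta^2s(d^2-C\sqrt\eta\,a^2)$. This proves (B.4). ∎

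**Lemma B.4.** *Let $\operatorname{tr}L=0$ and $\|L\|_{op}\le\ell\le1/4$. Put $\beta=\ell^2(N+T)(1+\sqrt{N/T})$. Then*

$$\mathbb E\Delta[-VL']\le C\beta,\qquad\mathbb E\big(\Delta[-VL']-C\beta\big)_+\le C(N+T)\big(\ell/\sqrt T+\ell^2\big).$$

*Proof.* Let $H=-(L+L')$, $\Sigma=I+H$ and $Z=V\Sigma^{1/2}$. Write $K=K(Z)$ and $\psi=\operatorname{tr}(HK)$. For every $\gamma\in\Gamma^*$,

$$\|\Pi_\gamma(V-VL')\|^2=\|\Pi_\gamma Z\|^2+\|\Pi_\gamma VL'\|^2.$$

Also $\Phi(V)\ge\operatorname{tr}(K\Sigma^{-1})\ge\Phi(Z)-\psi$, because $\Sigma^{-1}\succeq I-H$. Therefore

$$\Delta[-VL']\le\psi+\ell^2\Phi(V). \tag{B.6}$$

We bound $\psi$ by integrating by parts along rotations, as in Stein's method on compact manifolds (Meckes, 2009). For an antisymmetric matrix $A$, let $\partial_A$ denote differentiation along the flow $Z\mapsto Ze^{uA}$. This flow preserves Lebesgue measure and leaves $\gamma(Z)$ unchanged. So $K$ is smooth along it, with $\partial_AK=[K,A]:=KA-AK$.

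Let $f$ be the density of $Z$. Then

$$\partial_A\psi=\operatorname{tr}([H,K]A),\qquad\partial_A\log f=-\tfrac12\operatorname{tr}([\Sigma^{-1},Z'Z]A).$$

Let $A$ range over the orthonormal basis $(E_{st}-E_{ts})/\sqrt2$, $s<t$, where the $E_{st}$ are the matrix units. Direct calculation gives

$$\sum_AA^2=-\tfrac{T-1}2I,\qquad\sum_AAKA=\tfrac12\big(K-(\operatorname{tr}K)I\big).$$

Since $\operatorname{tr}H=0$, it follows that $\sum_A\partial_A^2\psi=-T\psi$. Moreover, $\sum_A(\partial_A\psi)^2=\|[H,K]\|^2$.

Let $g$ have a bounded continuous derivative. Invariance of Lebesgue measure gives $\int\partial_A\big(g(\psi)\,\partial_A\psi\,f\big)=0$. Normal tails justify differentiating under the integral. Summing over $A$,

$$T\,\mathbb E[g(\psi)\psi]=\mathbb E[g(\psi)b]+\mathbb E\big[g'(\psi)\|[H,K]\|^2\big],\qquad b=-\tfrac12\big\langle[H,K],[\Sigma^{-1},Z'Z]\big\rangle. \tag{B.7}$$

The nuclear norm of $[H,K]$ is at most $4\ell\,\Phi(Z)$. Also $[\Sigma^{-1},Z'Z]=[\Sigma^{-1}-I,\ Z'Z-N\Sigma]$. Hence

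$$|b|\le C\ell^2\|V\|_{op}^2\,\|V'V-NI\|_{op}.$$

With probability at least $1-2e^{-Ty^2/2}$, the square roots of all eigenvalues of $V'V$ lie within $\sqrt T(1+y)$ of $\sqrt N$ (Davidson and Szarek, 2001, Theorem II.13). On that event, $|b|\le CT\beta(1+y)^4$. So for a large constant $C_0$,

$$\mathbb E|b|\le CT\beta,\qquad\|(b-C_0T\beta)_+\|_2\le CT\beta e^{-cT}.$$

Taking $g=1$ in (B.7) gives $\mathbb E\psi\le C\beta$. Next take $g(x)=(x-C_0\beta)_+$, by smooth approximation. This gives

$$T\|g(\psi)\|_2^2\le\|g(\psi)\|_2\,\|(b-C_0T\beta)_+\|_2+C\ell^2(N+T)^2.$$

Hence $\|(\psi-C_0\beta)_+\|_2\le C\beta e^{-cT}+C\ell(N+T)/\sqrt T$. Since $\log N=o(T)$, we have $\beta e^{-cT}\le C\ell^2(N+T)$. Both claims now follow from (B.6). ∎

**Lemma B.5.** *Let $k=k^0+1$ and $N\ge T$, and let the largest cluster share converge to $s$. Let $Z$ have i.i.d. $\mathcal N(0,\Sigma)$ rows, with $\|\Sigma\|_{op}\le C$. Then*

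$$\Phi(Z)=Nq_N\lambda_{\max}(\Sigma)+O_p(\sqrt{NT}),$$

*where $q_N$ is nonrandom, does not depend on $\Sigma$, and converges to $2s/\pi$.*

*Proof.* For $z\in\mathbb R^N$, let $n(z)=\max_{\gamma\in\Gamma^*}\|\Pi_\gamma z\|$. This is a seminorm bounded by $\|z\|$. Put $q_N=(\mathbb En(z))^2/N$, with $z$ standard normal.

Write $Z=\Xi\Sigma^{1/2}$, where $\Xi$ is a standard normal matrix. Each $\Pi_\gamma$ has rank at most one. Hence $\sqrt{\Phi(Z)}=\max_{u\in\mathcal U}n(\Xi u)$, where $\mathcal U$ is the image of the unit sphere under $\Sigma^{1/2}$.

For any seminorm bounded by the Euclidean norm, Schechtman's deviation inequality (Vershynin, 2018, Theorem 11.1.5) states that

$$\mathbb E\sup_{u\in\mathcal U}|n(\Xi u)-\mathbb En(\Xi u)|\le C\,\mathbb E\sup_{u\in\mathcal U}|\langle e,u\rangle|,\qquad e\sim\mathcal N(0,I_T).$$

The right side is at most $C\sqrt T$, and $\mathbb En(\Xi u)=\|u\|\sqrt{Nq_N}$. Therefore $\sqrt{\Phi(Z)}=\sqrt{Nq_N\lambda_{\max}(\Sigma)}+O_p(\sqrt T)$. Squaring gives the expansion.

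Finally, $n(z)^2$ is the largest reduction in the sum of squares obtainable by splitting one true cluster in two. The optimal two-point quantizer of $\mathcal N(0,1)$ is $\pm\sqrt{2/\pi}$, and it explains variance $2/\pi$. By consistency of $k$-means (Pollard, 1981), $n(z)^2/N\to_p2s/\pi$. The bound $n(z)\le\|z\|$ gives uniform integrability, so $q_N\to2s/\pi$. ∎
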